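\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{{\cal O}}
\newcommand{\cI}{{\cal I}}
\begin{document}
\title{{\bf A short proof of the extension theorem\\ for log pluricanonical forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent I give a short proof of Tsuji's theorem on the extension of log
pluricanonical forms from a maximal center of log canonical singularities.
The original Ohsawa--Takegoshi theorem is applied to one section at a time,
and no estimate has to be carried from one step of the induction to the next.
The proof uses neither Bergman kernels nor numerical Kodaira dimensions.
\vspace{3mm}\\
2020 Mathematics Subject Classification: 32J25, 14E30, 32U05
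\end{abstract}
\tableofcontents

\section{Introduction}
The subject of this article is the main theorem of \cite{tsuji}. I prove it
starting from the $L^{2}$-extension theorem of \cite{o-t}. No result of
\cite{tsuji} is used.

\subsection{Extension from log canonical centers}
To study pluricanonical systems by induction on the dimension, one has to lift
sections from subvarieties. With the abundance conjecture in view, Tsuji
\cite[Theorem 1.2]{tsuji} did this for a maximal log canonical center of any
codimension, without assuming strict positivity. His proof extends an iterated
sequence of Bergman kernels, whose $k$-th term grows like a power of $k!$. To
control this growth he develops two Kodaira dimensions for singular hermitian
line bundles, lower bounds for Bergman kernels, and a singular version of
Kodaira's lemma. A second limit then removes a hypothesis on these dimensions.

I know of no other written proof of the theorem. The simplest available method
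for statements of this kind is P\u{a}un's one-tower form \cite{paun} of Siu's
argument \cite{siu1,siu2}. Its closest applications are those of
Berndtsson--P\u{a}un \cite{b-p2} and Chi--Wang--Wang \cite{c-w-w}, which
concern hypersurfaces. Kim \cite{kim} treats centers of any codimension in the
presence of an ample summand. In the one-tower method, finite generating
families of sections are extended again and again, and the estimates of all
the steps are combined to bound a limit metric.

Here the induction hypothesis serves only to show that a single section has
\emph{some} extension. The smallest extension then obeys a bound that does not
depend on the earlier steps. The three methods compare as follows.

\begin{center}\small
\begin{tabular}{|l||c|c|}
\hline
 & {\bf Extended at each step} & {\bf Source of the uniform bound}\\ \hline
Tsuji & an orthonormal basis & growth of Bergman kernels\\ \hline
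One tower & a finite generating family & estimates of all earlier steps\\ \hline
This article & one section & minimality of the extension\\ \hline
\end{tabular}
\end{center}

The separate ingredients are known. Induction with a fixed ample twist is due
to Siu \cite{siu1}, peak sections for singular weights to Demailly \cite{dem},
and the envelopes to Demailly--Peternell--Schneider \cite{d-p-s}. The bound for
the smallest extension is the $L^{2/k}$ argument of Berndtsson--P\u{a}un
\cite[Proposition 0.2]{b-p1}, and $L^{2/k}$ norms with an ample twist also
underlie Tsuji's supercanonical metric \cite{tsuji2}. My contribution is to
place this bound inside the induction and to run the induction on envelopes
(Proposition \ref{key}).

\subsection{Main results}\label{setting}
We use the setting of \cite{tsuji}. Let $X$ be a complex projective manifold of
dimension $n$ with a smooth volume form $dV$. Let $L$ be a line bundle with a
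semipositive singular hermitian metric $h_{L}$; \emph{semipositive} means that
the local weights are plurisubharmonic (psh). Take a nonzero section
$\sigma_{0}$ of $m_{0}L$, $m_{0}\geq 1$, for which
$h_{L}^{m_{0}}(\sigma_{0},\sigma_{0})$ is bounded, and a rational number
$0<\alpha\leq 1$. Put
\[
\Psi_{S}=\alpha\log h_{L}^{m_{0}}(\sigma_{0},\sigma_{0}).
\]
Let $S$ be a smooth irreducible component of the non-KLT locus of
$(X,\alpha(\sigma_{0}))$, such that the pair is log canonical at the generic
point of $S$ and $h_{L}|_{S}\not\equiv+\infty$.

Fix a log resolution $f:Y\to X$ of the pair. At least one prime divisor
$E\subset Y$ has discrepancy $-1$ and satisfies $f(E)=S$. If $g$ is an equation
of $E$ near a general point, then
\[
f^{*}(e^{-\Psi_{S}}dV)=\nu\wedge\frac{\sqrt{-1}\,dg\wedge d\bar{g}}{|g|^{2}},
\]
and $\nu|_{E}$ is the residue along $E$. The measure $dV[\Psi_{S}]$ on $S$ is
the sum, over all such $E$, of the direct images of these residues. We write
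\[
dV[\Psi_{S}]=e^{-\varphi}\,dV_{S},
\]
where $dV_{S}$ is a smooth volume form and $e^{-\varphi}$ may take the value
$+\infty$. Finally, we fix an integer $d>\alpha m_{0}$ and put
\[
D=K_{X}+dL .
\]
For a metric $h$, the ideal $\cI(h)$ (resp.\ $\cI_{\infty}(h)$) consists of the
holomorphic germs $a$ for which $|a|^{2}h$ is locally integrable (resp.\
locally essentially bounded). As in \cite{tsuji}, AZD stands for analytic
Zariski decomposition.

\begin{theorem}[{\cite[Theorem 1.2]{tsuji}}]\label{main}
Let $h_{S}$ be a semipositive singular hermitian metric on $D|_{S}$ such that,
for some constant $\delta>0$,
\begin{equation}\label{azd}
h_{S}\geq\delta\, e^{-\varphi}\,(dV^{-1}h_{L}^{d})|_{S}
\quad\mbox{almost everywhere.}
\end{equation}
Then $D$ is pseudoeffective. Let $h_{0}$ be an AZD of $D$ of minimal
singularities and let $m\geq 1$. Every element of either of the spaces
\begin{enumerate}
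\item[{\rm (a)}] $H^{0}\bigl(S,\cO_{S}(mD)\otimes
\cI(e^{-\varphi}h_{L}^{d}h_{S}^{m-1})\bigr)$,
\item[{\rm (b)}] $H^{0}\bigl(S,\cO_{S}(mD)\otimes\cI(e^{-\varphi}h_{L}^{d})\cdot
\cI_{\infty}(e^{-(m-1)\varphi}h_{L}^{d(m-1)})\bigr)$
\end{enumerate}
extends to an element of
\[
H^{0}\bigl(X,\cO_{X}(mD)\otimes\cI(h_{L}^{d}h_{0}^{m-1})\bigr)
\subset H^{0}\bigl(X,\cO_{X}(mD)\otimes\cI(h_{L}^{d})\bigr).\quad\square
\]
\end{theorem}

\begin{remark}\label{reading}{\rm
In \cite{tsuji}, $(D|_{S},e^{-\varphi}dV^{-1}h_{L}^{d})$ is assumed to be weakly
pseudoeffective and $h_{S}$ is its AZD. This metric is constructed in
\cite[Theorem 2.20]{tsuji} as the smallest semipositive metric satisfying
(\ref{azd}) with $\delta=1$, so Theorem \ref{main} applies to it. The inequality
(\ref{azd}) is not repeated in \cite[Definition 2.21]{tsuji}, but it has to be
understood. Also, the last exponent in (b) is printed there as $m-1$, which is
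its value after the normalization $d=1$ made in the proof. Section
\ref{examples} shows that both readings are forced: without either one the
statement is false. $\square$}
\end{remark}

Case (a) follows at once from the next theorem, which solves the sub extension
problem \cite[Problem 6.1]{tsuji} for $h_{S}$. For hypersurfaces, compare
\cite[Theorems 0.2 and B.9]{b-p2}.

\begin{theorem}\label{sub}
If $h_{S}$ is as in Theorem \ref{main}, then $D$ has a semipositive singular
hermitian metric $h$ on $X$ with $h|_{S}\leq h_{S}$. $\square$
\end{theorem}

The article is arranged as follows. Section 2 derives two standard forms of
$L^{2}$-extension from \cite{o-t}. Section 3 contains the induction. Theorem
\ref{sub} is proved in Section 4 and Theorem \ref{main} in Section 5.

\section{Preliminaries}
\subsection{Singular hermitian metrics}
Let $\gamma$ be a smooth closed real $(1,1)$-form. A function $\psi$ is
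\emph{$\gamma$-psh} if it is locally the sum of a psh function and a smooth
function, and $\gamma+\sqrt{-1}\partial\bar{\partial}\psi\geq 0$. We also admit
$\psi\equiv-\infty$. For a section $s$ of a line bundle, $|s|$ always denotes
the norm in a \emph{smooth} metric. If this metric has curvature $\gamma$, then
$\log|s|^{2}$ is $\gamma$-psh. For a holomorphic form $\Omega$ of top degree
$p$, we put $|\Omega|^{2}=(\sqrt{-1})^{p^{2}}\Omega\wedge\bar{\Omega}$.

Rescaling $\sigma_{0}$ and $dV_{S}$ changes $\varphi$ only by a constant. So we
assume that $\Psi_{S}\leq 0$ and $\int_{S}dV_{S}=1$. Write
$h_{L}=e^{-\phi}h_{L,0}$ with $h_{L,0}$ smooth and $\phi\leq 0$. We give $D$ the
smooth metric $h_{D}=dV^{-1}h_{L,0}^{d}$, whose curvature we call $\theta$, and
we put
\[
d\mu=e^{-d\phi}\,dV[\Psi_{S}]=e^{-\varphi-d\phi}\,dV_{S}.
\]
We also fix an embedding $X\subset\mathbb{P}^{N}$. The hyperplane bundle $H$
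carries the Fubini--Study metric.

\subsection{$L^{2}$-extension theorem}
\begin{theorem}[Ohsawa--Takegoshi \cite{o-t}]\label{ot}
Let $M$ be a Stein manifold and $\chi$ a psh function on $M$. Let $g$ be a
holomorphic function with $dg\neq 0$ along $Z=\{g=0\}$. For every holomorphic
top form $\beta$ on $Z$ with $\int_{Z}|\beta|^{2}e^{-\chi}<\infty$, there is a
holomorphic top form $\Omega$ on $M$ such that $\Omega=\beta\wedge dg$ along $Z$
and
\[
\int_{M}\frac{|\Omega|^{2}e^{-\chi}}{(1+|g|^{2})^{2}}
\leq c\int_{Z}|\beta|^{2}e^{-\chi}.
\]
Here $c$ is an absolute constant. $\square$
\end{theorem}

The next two statements are variants of Ohsawa's theorem
\cite[Theorem 4]{ohsawa}. I include proofs because $h_{L}$ and $\Psi_{S}$ are
singular. The passage to a disk bundle is a known device; see \cite{varolin}.

\begin{lemma}\label{twist}
Let $M,\chi,g,Z$ be as in Theorem \ref{ot}. Let $\eta$ be a psh function with
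$|g|^{2}\leq e^{\eta}$, and let $\varepsilon>0$. For every holomorphic top form
$\beta$ on $Z$ for which the right hand side below is finite, there is a
holomorphic top form $\Omega$ on $M$ with $\Omega=\beta\wedge dg$ along $Z$ and
\[
\int_{M}|\Omega|^{2}e^{-(1+\varepsilon)\eta-\chi}
\leq 4c\,\frac{1+\varepsilon}{\varepsilon}
\int_{Z}|\beta|^{2}e^{-\varepsilon\eta-\chi}.\quad\square
\]
\end{lemma}
{\bf Proof.}
The Hartogs domain
$\tilde{M}=\{(y,z)\in M\times\mathbb{C}^{*}:|z|^{2}<e^{-\eta(y)}\}$ is
pseudoconvex, hence Stein, and $|zg|<1$ on it. Apply Theorem \ref{ot} on
$\tilde{M}$ to the function $zg$, the psh weight $\chi-\varepsilon\log|z|^{2}$
and the form $z^{-1}dz\wedge\beta$. We obtain a form $\tilde{\Omega}$ that
equals $dz\wedge\beta\wedge dg$ along $\{g=0\}$ and satisfies
\[
\int_{\tilde{M}}|\tilde{\Omega}|^{2}|z|^{2\varepsilon}e^{-\chi}
\leq 4c\,\frac{2\pi}{\varepsilon}\int_{Z}|\beta|^{2}e^{-\varepsilon\eta-\chi}.
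\]
Expand $\tilde{\Omega}=\sum_{j\in\mathbb{Z}}z^{j}dz\wedge\Omega_{j}$, where the
$\Omega_{j}$ are holomorphic top forms on $M$. Then $\Omega_{0}=\beta\wedge dg$
along $Z$. The powers of $z$ are orthogonal on circles, so the left hand side
is at least
$\frac{2\pi}{1+\varepsilon}\int_{M}|\Omega_{0}|^{2}e^{-(1+\varepsilon)\eta-\chi}$.
Take $\Omega=\Omega_{0}$. $\square$

\begin{proposition}\label{ext}
There is a constant $C_{0}$ with the following property. Let $G$ be a line
bundle on $X$ with a smooth metric $h_{G}$ of curvature $\gamma$, and let $\psi$
be $\gamma$-psh on $X$. Then every $s\in H^{0}(S,D+G)$ with
$\int_{S}|s|^{2}e^{-\psi}d\mu<\infty$ has an extension $U\in H^{0}(X,D+G)$ such
that
\[
\int_{X}|U|^{2}e^{-\psi-d\phi}\,dV\leq C_{0}\int_{S}|s|^{2}e^{-\psi}\,d\mu .
\quad\square
\]
\end{proposition}
{\bf Proof.}
We may assume $s\neq 0$. Fix one divisor $E$ as in Section \ref{setting}. If
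$b\geq 0$ is its coefficient in $K_{Y/X}$, then
$\alpha\,\mathrm{ord}_{E}f^{*}\sigma_{0}=b+1$. Choose an affine open set
$M\subset Y$ that meets $E$ but no other component of
$f^{*}(\sigma_{0})+K_{Y/X}$. After shrinking $M$, the bundles $f^{*}L$ and
$f^{*}G$ are trivial on it, and the ideal of $E$ is generated by one function
$g$. Put $h=e^{-\psi}h_{G}h_{L}^{d}$. Define $\varepsilon>0$ by
$b+1+\varepsilon=(b+1)d/(\alpha m_{0})$, and define functions $\eta,\chi$ on $M$
by
\[
f^{*}\Psi_{S}=(b+1)(\log|g|^{2}-\eta),\qquad
f^{*}h=e^{-(b+1+\varepsilon)\eta-\chi}.
\]
Up to pluriharmonic functions, $(b+1)\eta$ is $\alpha m_{0}$ times the weight of
$f^{*}h_{L}$, and $\chi$ is the weight of $f^{*}(e^{-\psi}h_{G})$. So $\eta$ and
$\chi$ are psh. Since $\Psi_{S}\leq 0$, we have $|g|^{2}\leq e^{\eta}$.

On $M$, pulling back $n$-forms and dividing by $g^{b}$ is an isomorphism
$f^{*}K_{X}\simeq K_{Y}$. Under it, $f^{*}s$ becomes $\beta\wedge dg$ for a
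holomorphic top form $\beta$ on $Z=E\cap M$. We have
\[
|g|^{2b}f^{*}(he^{-\Psi_{S}})=|g|^{-2}e^{-\varepsilon\eta-\chi}.
\]
Hence the residue along $E$ contributes
$\int_{Z}|\beta|^{2}e^{-\varepsilon\eta-\chi}$ to
$\int_{S}|s|^{2}e^{-\psi}d\mu$. The other contributions are nonnegative.

Let $\Omega$ be given by Lemma \ref{twist}. The map $f$ identifies
$M\setminus E$ with a Zariski open subset of $X$. There $g^{b}\Omega$ defines a
section $U$ of $D+G$, and
\[
\int_{X}|U|^{2}e^{-\psi-d\phi}dV=\int_{M}|g|^{2b}|\Omega|^{2}f^{*}h
\leq\int_{M}|\Omega|^{2}e^{-(1+\varepsilon)\eta-\chi}.
\]
This gives the estimate, with $C_{0}=4c(1+\varepsilon)/\varepsilon$. As
$\psi+d\phi$ is bounded above, $U$ is square integrable and therefore extends
holomorphically to $X$. By continuity, $f^{*}U$ corresponds to $\Omega$ on all
of $M$. So $U=s$ on $f(Z)$, which is dense in $S$. $\square$

\subsection{Peak sections}
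\begin{lemma}[cf.\ \cite{dem,siu1}]\label{peak}
There are a positive multiple $A$ of $H$ and a constant $C_{1}\geq 1$ with the
following property. Let $G$ be a line bundle on $S$ with a smooth metric of
curvature $\gamma$, let $\psi$ be $\gamma$-psh on $S$, and let $x\in S$ satisfy
$\psi(x)>-\infty$. Then some $s\in H^{0}(S,G+A)$ satisfies
\[
|s(x)|^{2}=e^{\psi(x)},\qquad\int_{S}|s|^{2}e^{-\psi}dV_{S}\leq C_{1}.
\quad\square
\]
\end{lemma}
{\bf Proof.}
Let $r=\dim S$. Give $K_{S}$ the metric $dV_{S}^{-1}$, choose $p\geq 1$ such that
$pH-K_{S}$ has positive curvature, and put $A=(p+2r)H$.

Take unitary homogeneous coordinates such that $x=[1:0:\cdots:0]$ and the
functions $g_{i}=z_{i}/z_{0}$, $1\leq i\leq r$, have orthonormal differentials on
$T_{x}S$. Let $M\subset S\cap\{z_{0}\neq 0\}$ be an affine neighbourhood of $x$.
We take it so small that $dg_{1}\wedge\cdots\wedge dg_{r}$ has no zero, the sets
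$M_{j}=\{g_{j+1}=\cdots=g_{r}=0\}$ are connected, and $G+pH-K_{S}$ is trivial.
The smooth metric of this bundle multiplied by $e^{-\psi}$ has a psh weight
$\chi$ on $M$.

Starting from the constant $e^{\chi(x)/2}$, apply Theorem \ref{ot} successively
along $\{x\}=M_{0}\subset\cdots\subset M_{r}=M$, using the weight
$\chi+2\sum_{i<j}\log(1+|g_{i}|^{2})$ on $M_{j}$. We get a form $\Omega$ with
\[
\Omega(x)=e^{\chi(x)/2}dg_{1}\wedge\cdots\wedge dg_{r},\qquad
\int_{M}|\Omega|^{2}e^{-\chi}\prod_{i=1}^{r}(1+|g_{i}|^{2})^{-2}\leq c^{r}.
\]
The Fubini--Study norm of $z_{0}$ satisfies $|z_{0}|^{2}\leq(1+|g_{i}|^{2})^{-1}$.
So the section $s=z_{0}^{2r}\Omega$ of $G+A$ has
$\int_{M}|s|^{2}e^{-\psi}dV_{S}\leq c^{r}$, and hence extends to $S$. Up to a
fixed factor, $|s(x)|^{2}e^{-\psi(x)}$ is the ratio at $x$ of the Fubini--Study
volume form of $S$ to $dV_{S}$. This ratio has a positive lower bound on $S$, so
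it only remains to rescale $s$. $\square$

\section{Envelopes and minimal extensions}
\subsection{Envelopes}
Let $A$ be any positive multiple of $H$, with curvature $\omega>0$. For
$k\geq 0$ put
\[
w_{k}=\sup\{\psi:\ \psi\mbox{ is $(k\theta+\omega)$-psh on $X$ and }\psi\leq 0\}.
\]
The upper semicontinuous regularization of $w_{k}$ belongs to this family, so
$w_{k}$ is itself $(k\theta+\omega)$-psh. Clearly $w_{0}=0$. For $k\geq 1$,
$w_{k}/k$ is the largest nonpositive $(\theta+\omega/k)$-psh function. Hence
these functions decrease, and
\[
v=\lim_{k\to\infty}\frac{w_{k}}{k}
\]
is the largest nonpositive $\theta$-psh function. If $v\not\equiv-\infty$, then
$D$ is pseudoeffective and $e^{-v}h_{D}$ is the AZD constructed in \cite{d-p-s}.
By definition, an AZD $h_{0}$ of minimal singularities is then at most a
constant multiple of $e^{-v}h_{D}$.

The submean value inequality on a finite cover by coordinate balls gives a
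constant $C_{2}$ such that
\begin{equation}\label{mean}
\sup_{X}e^{\psi}\leq C_{2}\int_{X}e^{\psi}dV
\quad\mbox{for every $(\theta+\omega)$-psh function $\psi$.}
\end{equation}

\subsection{The induction}
\begin{proposition}\label{key}
Let $\tau_{0}=0,\tau_{1},\tau_{2},\ldots$ be measurable functions from $S$ to
$[-\infty,\infty)$, and let $I>0$. Suppose that, for every $k\geq 1$ and every
$x\in S$ with $\tau_{k}(x)>-\infty$, some $s\in H^{0}(S,kD+A)$ satisfies
\begin{equation}\label{three}
|s(x)|^{2}=e^{\tau_{k}(x)},\qquad
\int_{S}|s|^{2}e^{-\tau_{k-1}}d\mu<\infty,\qquad
\int_{S}|s|^{2/k}d\mu\leq I.
\end{equation}
Then $w_{k}\geq\tau_{k}-kC$ on $S$ for all $k\geq 0$, where
$C=\log(C_{0}C_{2}I)$. $\square$
\end{proposition}
{\bf Proof.}
The case $k=0$ is trivial. Assume the assertion for $k-1$, and take $x$ and $s$
as in (\ref{three}). Then $\int_{S}|s|^{2}e^{-w_{k-1}}d\mu$ is finite. So $s$
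extends to $X$, by Proposition \ref{ext} with $G=(k-1)D+A$. This is the only use
of the induction hypothesis.

The extensions of $s$ form a finite dimensional affine space. Choose one, $U$,
that minimizes the continuous proper function
\[
J(U)=\int_{X}|U|^{2/k}dV .
\]
The function $\psi=\frac{k-1}{k}\log|U|^{2}$ is $((k-1)\theta+\omega)$-psh, and
$|s|^{2}e^{-\psi}=|s|^{2/k}$ almost everywhere on $S$. As $\phi\leq 0$,
Proposition \ref{ext} gives an extension $U'$ of $s$ with
$\int_{X}|U'|^{2}e^{-\psi}dV\leq C_{0}I$. By minimality and H\"older's
inequality,
\[
J(U)\leq J(U')
=\int_{X}\bigl(|U'|^{2}e^{-\psi}\bigr)^{\frac{1}{k}}
\bigl(|U|^{2/k}\bigr)^{1-\frac{1}{k}}dV
\leq(C_{0}I)^{\frac{1}{k}}J(U)^{1-\frac{1}{k}}.
\]
Thus $J(U)\leq C_{0}I$. Applying (\ref{mean}) to $\frac{1}{k}\log|U|^{2}$, we
find $\log|U|^{2}\leq kC$ on $X$. By the definition of $w_{k}$, it follows that
$w_{k}\geq\log|U|^{2}-kC$. At $x$ this reads $w_{k}(x)\geq\tau_{k}(x)-kC$.
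$\square$

\section{Proof of Theorem \ref{sub}}
Write $h_{S}=e^{-\tau}h_{D}|_{S}$, with $\tau$ a $\theta$-psh function on $S$.
After rescaling $h_{S}$, the hypothesis (\ref{azd}) says that
\[
e^{\tau}d\mu\leq dV_{S}.
\]
Take $A$ from Lemma \ref{peak} and put $\tau_{k}=k\tau$. If $k\geq 1$ and
$\tau(x)>-\infty$, that lemma gives $s\in H^{0}(S,kD+A)$ with
$|s(x)|^{2}=e^{k\tau(x)}$ and $\int_{S}|s|^{2}e^{-k\tau}dV_{S}\leq C_{1}$. Then
\[
\int_{S}|s|^{2}e^{-(k-1)\tau}d\mu\leq C_{1},\qquad
\int_{S}|s|^{2/k}d\mu\leq\int_{S}\bigl(|s|^{2}e^{-k\tau}\bigr)^{1/k}dV_{S}
\leq C_{1}^{1/k}\leq C_{1}.
\]
So Proposition \ref{key} applies with $I=C_{1}$ and gives $w_{k}/k\geq\tau-C$ on
$S$. Letting $k\to\infty$, we obtain
\begin{equation}\label{lower}
v\geq\tau-C\quad\mbox{on }S.
\end{equation}
The metric $h=e^{-v-C}h_{D}$ has the required properties. $\square$

\section{Proof of Theorem \ref{main}}
By (\ref{lower}), $D$ is pseudoeffective. Let $u\neq 0$ belong to one of the
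spaces (a), (b). It is enough to prove that
\begin{equation}\label{goal}
\int_{S}|u|^{2}e^{-(m-1)v}d\mu<\infty .
\end{equation}
Indeed, Proposition \ref{ext} with $G=(m-1)D$ and $\psi=(m-1)v$ then gives an
extension $U$ with $\int_{X}|U|^{2}e^{-(m-1)v-d\phi}dV<\infty$. Such a $U$ is a
section of $\cO_{X}(mD)\otimes\cI(h_{L}^{d}h_{0}^{m-1})$.

\subsection{Case (a)}
The hypothesis on $u$ is that $\int_{S}|u|^{2}e^{-(m-1)\tau}d\mu<\infty$. So
(\ref{goal}) follows from (\ref{lower}). $\square$

\subsection{Case (b)}
In \cite{tsuji} this case is stated as a consequence of (a). However,
$\cI_{\infty}$ imposes a local condition while the AZD is a global envelope, so
the inclusion of (b) in (a) is not formal. We apply Proposition \ref{key}
directly instead. The two cases coincide for $m=1$, so let $m\geq 2$.

Let $\mathfrak{a}=\cI(e^{-\varphi}h_{L}^{d})$, the ideal of germs that are square
integrable for $\mu$. It is coherent. To see this, let $E$ be as in Section
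\ref{setting}. The contribution of $E$ to $\mu$ is the direct image of a smooth
volume form on $E$ multiplied by
\[
e^{-(d-\alpha m_{0})\phi\circ f}\prod_{i}|t_{i}|^{2\delta_{i}},
\]
where the $t_{i}$ define the other divisors of the resolution and the
$\delta_{i}$ are their discrepancies. This factor has the form
$|t|^{2}e^{-\kappa}$, where $t\in H^{0}(E,T)$ is a high power of $\prod t_{i}$
and $\kappa$ is quasi-psh. Hence $\mathfrak{a}$ is the intersection, over the
finitely many $E$, of the kernels of
\[
\cO_{S}\longrightarrow(f|_{E})_{*}\bigl(T\otimes\cO_{E}/\cI(e^{-\kappa})\bigr),
\qquad a\longmapsto t\,f^{*}a .
\]
These kernels are coherent, because multiplier ideals of quasi-psh functions are
coherent \cite{nadel} and proper direct images preserve coherence.

By Serre's theorem, for some $p\geq 1$ the sheaf
$\mathfrak{a}\otimes\cO_{S}(D+pH)$ is generated by global sections
$a_{1},\ldots,a_{\ell}$. Put
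\[
\lambda=\log\max_{i}|a_{i}|^{2},\qquad I=\int_{S}e^{\lambda}d\mu<\infty .
\]

\begin{lemma}\label{bound}
We have $|u|^{2}=O(e^{m\lambda})$ on $S$. $\square$
\end{lemma}
{\bf Proof.}
Locally $u$ is a finite sum of products $ab$, where $a\in\mathfrak{a}$, $b\neq 0$,
and the psh function $\xi=\frac{1}{m-1}\log|b|^{2}$ satisfies
$e^{\xi}d\mu\leq dV_{S}$. Clearly $|a|^{2}=O(e^{\lambda})$. It remains to show
that $e^{\xi}=O(e^{\lambda})$, which we do as in \cite{dem}.

Take small coordinate balls $B'\Subset B$. For $y\in B'$, repeated use of Theorem
\ref{ot} gives $F_{y}\in\cO(B)$ with $|F_{y}(y)|^{2}=e^{\xi(y)}$ and with
$\int_{B}|F_{y}|^{2}e^{-\xi}dV_{S}$ bounded independently of $y$. The $F_{y}$
therefore form a bounded subset of the Fr\'echet space $H^{0}(B,\mathfrak{a})$.
The map $(c_{i})\mapsto\sum c_{i}a_{i}$ from $\cO(B)^{\ell}$ to this space is
surjective by Cartan's Theorem B, hence open. So $F_{y}=\sum c_{i,y}a_{i}$ with
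coefficients uniformly bounded on $B'$. Evaluating at $y$ gives the claim.
$\square$\vspace{3mm}

Rescale $u$ so that $|u|^{2}\leq e^{m\lambda}$, and take $A=(m-1)pH$. Note that
$v$ does not depend on the choice of $A$. For $k=qm+j$ with $0\leq j<m$, put
\[
\tau_{k}=q\log|u|^{2}+j\lambda .
\]
Then $\tau_{k}\leq\tau_{k-1}+\lambda$, and hence $\tau_{k}\leq k\lambda$. Given
$x\in S$, choose $i$ with $|a_{i}(x)|^{2}=e^{\lambda(x)}$, and a linear form $z$
with $|z|\leq 1=|z(x)|$. Consider the section
\[
s=u^{q}\,a_{i}^{j}\,z^{p(m-1-j)}\in H^{0}(S,kD+A).
\]
Products of this shape are the ones used in \cite[Section A]{b-p2} and
\cite{c-w-w}. We have $|s|^{2}\leq e^{\tau_{k}}$, with equality at $x$. Both
integrands in (\ref{three}) are thus at most $e^{\lambda}$, and Proposition
\ref{key} applies. Taking $k=qm$ and letting $q\to\infty$, we get
$v\geq\frac{1}{m}\log|u|^{2}-C$ on $S$. Therefore
\[
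\int_{S}|u|^{2}e^{-(m-1)v}d\mu\leq e^{(m-1)C}\int_{S}|u|^{2/m}d\mu
\leq e^{(m-1)C}I .
\]
This proves (\ref{goal}), and with it Theorem \ref{main}. $\square$

\subsection{Two examples}\label{examples}
These examples justify Remark \ref{reading} and play no part in the proof. Let
$X$ be the blow-up of $\mathbb{P}^{2}$ at a point of the line $\{z_{2}=0\}$. Let
$F=\{t=0\}$ be the exceptional curve, $S$ the strict transform of the line, and
$P$ the pull-back of $\cO(1)$. Let $\zeta$ be a coordinate on $S$ centered at
$o=S\cap F$. We take $m_{0}=\alpha=1$, $d=4$ and $m=2$.

\vspace{2mm}\noindent{\bf The inequality (\ref{azd}).}
Take a semipositive metric $e^{-\xi(z_{0},z_{1})}$ on $\cO_{\mathbb{P}^{1}}(1)$
such that one sixth of its curvature consists of infinitely many atoms staying
away from $o$, and the rest is smooth. Put $L=P$, $\sigma_{0}=z_{2}$ and
$h_{L}=1/\max(e^{\xi},|z_{2}|^{2})$. Then $D=P+F$ has degree $2$ on $S$, and
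$e^{-\varphi}h_{L}^{4}$ has the singularities of $|\zeta|^{-2}e^{-3\xi}$. Their
total mass is $3/2\leq 2$, so weak pseudoeffectivity holds.

The metric $h_{S}=e^{-2\xi}$ satisfies the letter of
\cite[Definition 2.21]{tsuji}. Indeed, that definition compares two spaces of
sections in each degree, and in positive degrees both are zero, as their
elements vanish at every atom. The ideal in (a) is the maximal ideal of $o$. But
all sections of $2D$ on $X$ vanish twice along $F$, so a section on $S$ with a
simple zero at $o$ does not extend.

\vspace{2mm}\noindent{\bf The exponent in (b).}
Put $L=P+F$, $\sigma_{0}=z_{2}t$ and $h_{L}=h_{FS}/|t|^{2}$. Then $D=P+5F$ has
degree $6$ on $S$. Both $e^{-\varphi}$ and $h_{L}|_{S}$ have the singularity
$|\zeta|^{-2}$, so weak pseudoeffectivity holds again. With $h_{L}^{m-1}$ in
place of $h_{L}^{d(m-1)}$, the ideal in (b) would be $(\zeta^{7})$. But all
sections of $2D$ on $X$ vanish to order at least $10$ along $F$.

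\end{document}
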